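\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vp}{\dot\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mt}{\widetilde M}
\newcommand{\V}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\h}{\mathsf h}
\newcommand{\Rm}{\mathsf R}
\newcommand{\II}{\mathrm{II}}
\title{Rigidity of Weakly K\"ahler--Finsler Metrics\\with Constant Holomorphic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
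\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that a complete smooth strongly pseudoconvex weakly
K\"ahler--Finsler metric of constant holomorphic sectional curvature $2c$ is
Hermitian K\"ahler if $c>0$, or if $c<0$ and the volume is finite. Neither
convexity nor a curvature symmetry is assumed. We also prove a Schur lemma
and treat the case $c=0$. Together these results classify the compact weakly
K\"ahler--Finsler manifolds of pointwise constant holomorphic sectional
curvature: they are projective spaces, ball quotients, or quotients of complex
Minkowski spaces. As an application, we characterize the unit ball by its
Kobayashi metric, with no assumption on the boundary. Lempert's metrics show
that the volume hypothesis is necessary.
\end{abstract}

\section{Introduction}
A complete K\"ahler manifold of constant holomorphic sectional curvature is
covered by $\PP^n$, $\C^n$ or $\B^n$ (\cite{KN}). In complex Finsler geometry
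the K\"ahler condition has two inequivalent versions, the K\"ahler--Finsler
and the weakly K\"ahler--Finsler condition. Let $G=F^2$, and let $\Omega$ and
$\chi$ be the curvature and the horizontal radial field of the Chern--Finsler
connection. Abate and Patrizio \cite{AP,AP97} studied metrics of constant
holomorphic sectional curvature $K_F=2c$ under the symmetry
\begin{equation}\label{sym}
\langle\Omega(H,\bar\chi)\chi,\chi\rangle
=\langle\Omega(\chi,\bar\chi)H,\chi\rangle
\qquad\text{for all horizontal }H.
\end{equation}
Li, Li and Qiu \cite{LLQ} proved that a K\"ahler--Finsler metric with
$K_F=2c\ne0$ and \eqref{sym}, or equivalently with
$\Omega(\chi,\bar\chi)\chi=cG\chi$, is Hermitian. Xia and Zhong \cite{XZ}
classified the strongly convex K\"ahler--Berwald space forms. Most recently,
Ge and Zhou \cite{GZ} showed that every K\"ahler--Finsler metric is
K\"ahler--Berwald, and classified the complete simply connected
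K\"ahler--Finsler space forms without \eqref{sym}.

These rigidity theorems require the K\"ahler--Finsler condition. As noted in
\cite{GZ}, uniformization fails under the weak condition: the Kobayashi metric
of every smooth bounded strongly convex domain is complete and weakly
K\"ahler--Finsler with $K_F=-4$ (\cite{Le81,Le82,AP96}). Our first main result
says that for $c\neq0$ such a failure needs both negative curvature and
infinite volume.

\begin{theorem}\label{thm:main}
Let $F$ be a complete smooth strongly pseudoconvex weakly K\"ahler--Finsler
metric on a connected complex manifold $M$, with $K_F=2c\ne0$. If $c<0$, assume
that $(M,F)$ has finite volume. Then $F$ is induced by a Hermitian K\"ahler
metric of holomorphic sectional curvature $2c$. In particular, for $c>0$ it is
a multiple of the Fubini--Study metric on $M\cong\PP^n$.
\end{theorem}

The volume is defined in Section~2.2. It is finite when $M$ is compact, and it
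is the Holmes--Thompson volume when $F$ is convex. The case $c<0$ is a complex
counterpart of Akbar-Zadeh's theorem \cite{AZ} on constant negative flag
curvature. For $c=0$ we prove the following.

\begin{theorem}\label{thm:flat}
Let $F$ be a complete smooth strongly pseudoconvex weakly K\"ahler--Finsler
metric on a connected complex manifold $M$, with $K_F=0$. Suppose that $M$ is
compact, or that $F$ is convex on each tangent space, or that \eqref{sym}
holds. Then the universal cover is a complex Minkowski space, that is, $\C^n$
with a translation invariant metric.
\end{theorem}

With a Schur lemma, we obtain a classification of the compact case that needs
no auxiliary hypothesis.

\begin{theorem}\label{thm:compact}
Let $F$ be a smooth strongly pseudoconvex weakly K\"ahler--Finsler metric on a
compact connected complex manifold $M$ of dimension $n\ge2$. If $K_F(z,v)$ is
independent of $v$, then it is a constant $2c$, and the universal cover of
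$(M,F)$ is biholomorphically isometric to
\begin{enumerate}
\item[(i)] $\PP^n$ with a multiple of the Fubini--Study metric, if $c>0$;
\item[(ii)] a complex Minkowski space, if $c=0$;
\item[(iii)] $(\B^n,\sqrt{-2/c}\,\kappa_{\B^n})$, if $c<0$.
\end{enumerate}
\end{theorem}

Our application concerns domains on which the Kobayashi metric $\kappa$ equals
the Carath\'eodory metric. By Lempert's theorem these include all bounded
convex domains.

\begin{corollary}\label{cor:ball}
Let $\mathfrak D\Subset\C^n$ be a complete hyperbolic domain whose Kobayashi
and Carath\'eodory metrics coincide and are smooth and strongly pseudoconvex.
If $\mathfrak D$ covers a complex manifold whose Kobayashi metric has finite
volume, then $\mathfrak D$ is biholomorphic to $\B^n$.
\end{corollary}

The main work lies in the case $c<0$. We show that, in the strongly convex
directions, the dual metric is a potential for a hypersymplectic structure in
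the sense of Hitchin \cite{Hi}, of the conical type studied by Swann \cite{Sw}
in the hyperk\"ahler setting. Along the geodesic curves this gives a variation
of Hodge structure. We then adapt the theorem of the fixed part, which Filip
\cite{Fi} proved for $SL_2(\R)$-invariant measures in Teichm\"uller dynamics,
and finish by complex analysis on a single cotangent space.

The paper is organized as follows. Section~2 fixes the notation. Section~3
contains the local identities, the Schur lemma and the case $c>0$. Section~4
treats the case $c<0$, and Section~5 proves the remaining results. Section~6
gives examples and states the case that we leave open.

\section{Preliminaries and conventions}
\subsection{The Chern--Finsler connection along the radial field}
We follow the notation of \cite{LLQ}. Let $\Mt=T^{1,0}M\setminus\{0\}$, with
coordinates $(z,v)$. The function $G=F^2$ is smooth and positive on $\Mt$, and
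$G(z,\lambda v)=|\lambda|^2G(z,v)$. Put $\vp_k=\partial/\partial v^k$,
$G_k=\vp_kG$, $G_{;k}=\partial G/\partial z^k$, and
\[
g_{i\bar j}=G_{i\bar j}>0,\qquad A_{ij}=G_{ij}.
\]
Then $g_{i\bar j}\bar v^j=G_i$ and $A_{ij}v^j=0$, and $F$ is Hermitian exactly
when $A\equiv0$. In dimension one every $F$ is Hermitian, so we assume
$n\ge2$. Define
\begin{gather*}
N^i_j=g^{\bar ai}G_{\bar a;j},\qquad \delta_j=\partial_j-N^i_j\vp_i,\qquad
\Gamma^i_{jk}=g^{\bar ai}\delta_jg_{k\bar a}=\vp_kN^i_j,\qquad \chi=v^j\delta_j,\\
S^i=N^i_jv^j,\qquad B^i_{\bar l}=\vp_{\bar l}S^i,\qquad
L^i_k=v^j\Gamma^i_{jk},\qquad \tau^i_k=L^i_k-N^i_k,\\
R^i_{j\bar k}=-\delta_{\bar k}N^i_j,\qquad R^i=R^i_{j\bar k}v^j\bar v^k,\qquad
r_{j\bar k}=G_iR^i_{j\bar k},\qquad K_F=2G_iR^i/G^2 .
\end{gather*}
We use the following standard identities (\cite{AP}, \cite[Section 2]{LLQ}):
\begin{gather}
\delta_jG=0,\qquad \delta_{\bar j}G_k=0,\qquad G_iN^i_j=G_{;j},\qquad
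\delta_jG_k=G_i\Gamma^i_{jk},\qquad R^i=-\bar\chi S^i,\label{basic}\\
r_{j\bar k}=-\delta_{\bar k}G_{;j}
=-G_{;j\bar k}+g_{a\bar b}N^a_j\overline{N^b_k}=\overline{r_{k\bar j}}.\label{r}
\end{gather}
Also $[\delta_j,\delta_k]=0$, because this bracket is a combination of the
$\vp_i$ that annihilates every $G_{\bar l}$. Since
$\chi=v^j\partial_j-S^i\vp_i$ and $\vp_kS^i=N^i_k+L^i_k$, we have
\begin{equation}\label{comm}
[\vp_k,\chi]=\delta_k-L^i_k\vp_i,\qquad
[\vp_{\bar k},\chi]=-B^i_{\bar k}\vp_i,\qquad
[\chi,\bar\chi]=\overline{R^i}\vp_{\bar i}-R^i\vp_i .
\end{equation}

The metric is \emph{K\"ahler--Finsler} if $\tau=0$, and \emph{weakly
K\"ahler--Finsler} if $G_i\tau^i_k=0$. By \eqref{basic}, the weak condition reads
\begin{equation}\label{weak}
\chi G_k=G_{;k}.
\end{equation}
Let $D$ and $\bar D$ be the covariant derivatives along $\chi$ and $\bar\chi$.
Thus $DV^i=\chi V^i+L^i_kV^k$, $\bar DV^i=\bar\chi V^i$ and $Dg=\bar Dg=0$.
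Matrix identities without indices refer to a $g$-unitary frame, and $|\cdot|$
is then the Hilbert--Schmidt norm.

\subsection{Convex directions, completeness and volume}
The real Hessian of $G$ in the fiber variable is
$q(w)=2g(w,\bar w)+2\operatorname{Re}A(w,w)$. Set
\[
O=\{q>0\}=\{I-\bar AA>0\}\subset\Mt,\qquad u=\det(I-\bar AA).
\]
The set $O$ is open and $\C^*$-invariant, and $u=0$ on its boundary.
\emph{It meets every fiber.} Indeed, at a point of $\{G=1\}$ farthest from the
origin, $G$ is touched from below by a multiple of $|v|^2$.

By completeness we mean that the geodesic flow, generated by $\chi+\bar\chi$,
exists for all time. This holds if the length distance is complete, since
$\chi G=0$. The Legendre map is
\[
\Lambda(z,v)=(z,\xi),\qquad \xi_k=G_k(z,v).
\]
It takes values in the holomorphic cotangent bundle and is a local
diffeomorphism on $O$. Let $\vartheta=\xi_kdz^k$ and $\varpi=d\vartheta$. The
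\emph{volume} of $(M,F)$ is the mass of $\{0<G<1\}$ for the measure
$\mu=|\Lambda^*(\varpi^n\wedge\bar\varpi^n)|$.

\section{Local identities and the case of positive curvature}
From now on $F$ is weakly K\"ahler--Finsler and $M$ is connected.

\subsection{Some identities of weakly K\"ahler--Finsler metrics}
The first identity of the next lemma is \cite[(3.15)]{LLQ}, and the second
appears in \cite{Ge}.

\begin{lemma}\label{lem:A}
The matrix $B$ is symmetric, and
\[
\bar DA=\bar B,\qquad \tau=BA,\qquad DA=-ABA .
\]
Moreover, $O$ is invariant under the geodesic flow.
\end{lemma}
\begin{proof}
We use \eqref{comm}. Applying $\vp_l$ to $\bar\chi G_k=0$ gives
$\bar\chi A_{kl}=g_{k\bar a}\overline{B^a_{\bar l}}$. This is the first
identity, and it shows that $B$ is symmetric. Applying $\vp_{\bar l}$ to
\eqref{weak} gives $g_{i\bar l}L^i_k-A_{ki}B^i_{\bar l}=g_{i\bar l}N^i_k$,
which is the second. Applying $\vp_l$ to \eqref{weak} gives
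$\chi A_{kl}+\delta_lG_k-L^i_lA_{ik}=\delta_kG_l+N^i_kA_{il}$, that is,
\[
(DA+ABA)_{kl}=\delta_kG_l-\delta_lG_k .
\]
One side is symmetric and the other is skew, so both vanish. (The vanishing of
the right side is a theorem of Ge \cite{Ge}.)

For $Q=I-\bar AA$ we obtain $DQ=-Q\tau$ and $\bar DQ=-\tau^*Q$. In a parallel
frame along a geodesic, $Q(t)=\Phi(t)^*Q(0)\Phi(t)$, where
$\Phi'=-\Phi\tau$ and $\Phi(0)=I$. Hence positivity of $Q$ is preserved.
\end{proof}

\begin{lemma}\label{lem:schur}
Suppose that $K_F=2c(z)$ depends only on the base point. Then $c$ is constant,
and
\begin{equation}\label{radial}
R^i=cGv^i,\qquad -\bar\chi G_{;k}=cGG_k
\end{equation}
hold on $O$. They hold on all of $\Mt$ if $F$ is convex or satisfies
\eqref{sym}.
\end{lemma}
\begin{proof}
Apply $\vp_{\bar l}$ to $r_{j\bar k}=-\delta_{\bar k}G_{;j}$, and use
$[\vp_{\bar l},\delta_{\bar k}]=-\overline{\Gamma^a_{kl}}\vp_{\bar a}$,
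$G_{\bar l;j}=g_{i\bar l}N^i_j$ and
$\delta_{\bar k}g_{i\bar l}=g_{i\bar a}\overline{\Gamma^a_{kl}}$. The terms
with $\Gamma$ cancel, and
\begin{equation}\label{dr}
\vp_{\bar l}r_{j\bar k}=g_{i\bar l}R^i_{j\bar k}.
\end{equation}
Let $\beta_k=r_{k\bar j}\bar v^j=-\bar\chi G_{;k}$. By \eqref{weak},
$\bar\chi G_k=0$ and \eqref{comm},
\begin{equation}\label{beta}
\beta_k=[\chi,\bar\chi]G_k=g_{k\bar i}\overline{R^i}-A_{ki}R^i .
\end{equation}
Differentiating $r_{k\bar j}v^k\bar v^j=cG^2$ in $v^l$ and using the conjugate
of \eqref{dr}, we get $\beta_l+g_{l\bar i}\overline{R^i}=2cGG_l$. For
$\rho=R-cGv$, this and \eqref{beta} give
\begin{equation}\label{rho}
A\rho=2\bar\rho .
\end{equation}
Where $q\ge0$, the operator norm of $A$ is at most $1$, so $\rho=0$. The two
sides of \eqref{sym} for $H=\delta_k$ are $\beta_k$ and
$g_{k\bar i}\overline{R^i}$. Thus \eqref{sym} means $A\rho=0$, and again
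$\rho=0$. In each case \eqref{beta} yields $\beta_k=cGG_k$, which proves
\eqref{radial}.

By \eqref{r}, $r_{k\bar l}=-\delta_kG_{;\bar l}$, and so
$\delta_jr_{k\bar l}=\delta_kr_{j\bar l}$. Contraction with $v^k\bar v^l$ gives
$\delta_j(cG^2)=\chi\beta_j-N^k_j\beta_k$. On $O$ this becomes
$G\,\partial_jc=(\chi c)\,G_j$, by \eqref{weak}. Therefore $\partial c(z)$ is
proportional to every covector in the nonempty open set $\Lambda(O_z)$. Since
$n\ge2$, it vanishes.
\end{proof}

For K\"ahler--Finsler metrics, the first identity below is \cite[(3.18)]{LLQ}.

\begin{lemma}\label{lem:B}
On an open set where \eqref{radial} holds,
\[
\bar DB=cG\bar A,\qquad \bar\chi(\tr\tau)=|B|^2+cG|A|^2 .
\]
If $c=0$, then also $\bar\chi L=B\bar B$ there.
\end{lemma}
\begin{proof}
Applying $\vp_{\bar l}$ to $R^i=-\bar\chi S^i$ and using \eqref{comm}, we get
\[
cG_{\bar l}v^i=-\bar DB^i_{\bar l}+R^i_{j\bar l}v^j .
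\]
By \eqref{dr},
$g_{i\bar k}R^i_{j\bar l}v^j=\vp_{\bar k}\overline{\beta_l}
=c(G_{\bar k}G_{\bar l}+G\overline{A_{kl}})$. This proves the first identity.
With Lemma~\ref{lem:A} it gives
\begin{equation}\label{dtau}
\bar\chi\tau=\bar D(BA)=B\bar B+cG\bar AA,
\end{equation}
whose trace is the second. If $c=0$, applying $\vp_k$ to $\bar\chi S^i=0$ gives
$\bar\chi(2L-\tau)=B\bar B$. Adding \eqref{dtau}, we obtain the last identity.
\end{proof}

If $A=0$ on $O$, then $O=\{A=0\}$ is open and closed in the connected manifold
$\Mt$. Hence $F$ is Hermitian, and it is K\"ahler because $\tau=BA=0$.
\emph{To prove Theorem~\ref{thm:main}, it thus suffices to show that $A=0$ on
$O$.}

\begin{remark}
If $\tau=0$ and $c\neq0$, multiplying \eqref{dtau} on the left by $A$ gives
$A\bar AA=0$ on $O$, so $A=0$. This recovers the local theorem of \cite{LLQ},
without \eqref{sym}; compare \cite{GZ}.
\end{remark}

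\subsection{Proof of Theorem 1.1 for $c>0$}
For any $c$, consider on $O$ the real vector fields
\[
X_0=i(v^k\vp_k-\bar v^k\vp_{\bar k}),\qquad
X_1=(\chi+\bar\chi)/F,\qquad X_2=i(\chi-\bar\chi)/F .
\]
They preserve $F$. By \eqref{comm} and \eqref{radial},
\[
[X_0,X_1]=X_2,\qquad [X_2,X_0]=X_1,\qquad [X_1,X_2]=2cX_0 .
\]
If $F$ is complete, they are complete on $O$: for $X_1$ this follows from
Lemma~\ref{lem:A}, and $X_2$ is conjugate to $X_1$ by the flow of $X_0$. By
Palais' theorem \cite{Pa}, a finite-dimensional Lie algebra spanned by complete
vector fields integrates to an action of the simply connected group. We obtain
an action on $O$ of $SU(2)$ if $c>0$, and of the universal cover $\mathcal G$
of $SL_2(\R)$ if $c<0$.

Let $c>0$. Integrate $\bar\chi(\tr\tau)=|B|^2+cG|A|^2$ over an orbit with
respect to Haar measure. The left side has integral zero, so $A=0$ on $O$.
Thus $F$ is a complete K\"ahler metric of constant positive holomorphic
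sectional curvature. Its universal cover is $\PP^n$, and $M=\PP^n$ because
every automorphism of $\PP^n$ has a fixed point.\qed

\section{Proof of Theorem 1.1 for negative curvature}
In this section $F$ is complete and of finite volume. After rescaling, $c=-8$.
We give $O$ the complex structure in which $(z,\xi)$ are holomorphic
coordinates. The operators $\partial,\bar\partial$ and all types refer to this
structure.

\subsection{A pseudo-K\"ahler metric on the cotangent bundle}
Subtracting $dG=G_{;k}dz^k+\xi_kdv^k+\text{c.c.}$ from the differential of
$2G=\xi_kv^k+\text{c.c.}$, we find
\begin{equation}\label{dG}
\partial G=v^kd\xi_k-G_{;k}dz^k .
\end{equation}
Since $\chi\bar\xi_k=0$ and $\chi\xi_k=G_{;k}$, the field $\chi$ has type
$(1,0)$. Put
\[
X=\frac{\chi}{2F},\qquad Y=2\xi_k\frac{\partial}{\partial\xi_k}.
\]
Then $\iota_X\varpi=-\partial F$, $\iota_Y\varpi=2\vartheta$, $XF=0$ and
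$YF=F$. Let $\h$ be the Hermitian form with matrix
$P=(\partial_a\partial_{\bar b}F)$, where $a,b$ run over the $2n$ coordinates.
Define an antilinear map $J$ of $T^{1,0}O$ by $\h(U,\bar V)=\varpi(U,JV)$.

\begin{lemma}\label{lem:hk}
The form $\h$ is a pseudo-K\"ahler metric, $J^2=I$ and $JX=Y$. The Levi-Civita
connection $\nabla$ of $\h$ preserves $\varpi$ and $J$. For $U$ of type $(1,0)$,
\begin{equation}\label{XY}
\nabla_UY=U,\qquad \nabla_{\bar U}Y=0,\qquad \nabla_UX=0,\qquad \nabla_{\bar U}X=JU .
\end{equation}
\end{lemma}
\begin{proof}
Apply $\bar X$ to the coefficients of $\partial F=\partial G/2F$. By
\eqref{dG}, $\bar\chi v=0$ and \eqref{radial}, we get
\begin{equation}\label{PX}
P_{a\bar b}\overline{X^b}=\tfrac c4\vartheta_a=-2\vartheta_a .
\end{equation}
This says $JX=Y$. Now $X^a=(\varpi^{-1})^{ab}\partial_bF$. Apply $\partial_e$
to \eqref{PX} and skew-symmetrize in $a,e$. The third derivatives of $F$ cancel,
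leaving the matrix identity
\[
P\,\bar\varpi^{-1}P^T=\varpi .
\]
Hence $P$ is invertible and $J^2=\varpi^{-1}P\bar\varpi^{-1}\bar P=I$. As
$\varpi$ is holomorphic, $\nabla^{0,1}\varpi=0$ and $\nabla^{1,0}\bar\varpi=0$.
The same identity then gives $\nabla^{1,0}\varpi=0$, so $\nabla J=0$.

The field $Y$ is holomorphic, and $\h(Y,\bar V)=\bar VF$ by homogeneity.
Differentiating this proves the formulas for $Y$. Those for $X=JY$ follow.
\end{proof}

Let $\V$ be the vertical subbundle, spanned by the $\partial/\partial\xi_k$.
It is holomorphic and Lagrangian. On a fiber, $G$ as a function of $\xi$ is the
local Legendre transform of $G$ as a function of $v$, so it is strongly convex.
Hence the real Hessian of $F$ in $\xi$ is nonnegative and degenerates only in
the radial direction. In particular,
\begin{equation}\label{cvx}
\h>0\ \text{ on }\V,\qquad |F_{\xi\xi}(a,a)|<\h(a,\bar a)\quad(a\in\V\setminus\C Y).
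\end{equation}
From the definition of $J$ we have $J\V=\V^\perp$ and
$\h(JU,\overline{JV})=-\h(V,\bar U)$. Changing the sign of $\h$ on $J\V$
therefore gives a positive definite metric $\langle\cdot,\cdot\rangle$, with
norm $\|\cdot\|$. We have $Y\in\V$, $X\in J\V$ and $\|X\|^2=\|Y\|^2=F$. Put
\[
\CC=\{X,Y\}^\perp=\V_0\oplus J\V_0,\qquad \V_0=\V\cap Y^\perp .
\]

Since $\nabla_{\bar U}$ preserves $\V$, we can write
\[
\nabla_U=\nabla^0_U+\sigma_U,\qquad \nabla_{\bar U}=\nabla^0_{\bar U}+\sigma_U^* .
\]
Here $\nabla^0$ preserves $\V$, $J\V$, $J$ and $\langle\cdot,\cdot\rangle$. The
endomorphism $\sigma_U$ maps $\V$ to $J\V$ and vanishes on $J\V$, and
$\sigma_U^*$ is its adjoint for the positive metric. For a vertical field $a$
with constant coefficients, \eqref{XY} gives $\nabla_Ya=[Y,a]+a$ and
$\nabla_Xa=[X,a]$. Thus $\sigma_Y=0$, and $\theta=\sigma_X$ satisfies
$\varpi(\theta a,b)=F_{\xi\xi}(a,b)$ for $a,b\in\V$. By \eqref{XY}, derivatives
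along $X,Y,\bar X,\bar Y$ preserve $\CC$. Using \eqref{cvx}, we conclude that
\begin{equation}\label{theta}
\theta Y=X,\qquad \theta\CC\subset\CC,\qquad \|\theta|_{\CC}\|_{\rm op}<1
\quad\text{at every point of }O.
\end{equation}

\subsection{Parallel tensors}
Let $\Rm$ be the curvature of $\nabla$. By \eqref{XY} it annihilates $Y$ and
$X=JY$. By the curvature symmetries, it vanishes whenever one argument is
$X,Y,\bar X$ or $\bar Y$. Call a tensor \emph{leafwise parallel} if its
covariant derivatives along these four fields vanish. Endomorphisms act on
tensors as derivations. The next lemma is the version of the theorem of the
fixed part that we need; compare \cite{Fi}.

\begin{lemma}\label{lem:fixed}
Let $T$ be a smooth tensor over $O$, built from $T^{1,0}O$ and its dual. If
$\nabla_XT=\nabla_{\bar X}T=0$, then $\theta T=\theta^*T=0$.
\end{lemma}
\begin{proof}
We have $[X,\bar X]=\bar Y-Y$ and $\sigma_Y=0$. So the block $\V\to J\V$ of the
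equation $\Rm(X,\bar X)=0$ reads $\nabla^0_{\bar X}\theta=0$. Put $t=\|T\|^2$
and $e=\|\theta T\|^2+\|\theta^*T\|^2$. From $\nabla^0_XT=-\theta T$ and
$\nabla^0_{\bar X}T=-\theta^*T$ we get
\[
Xt=-2\langle\theta T,T\rangle,\qquad \bar XXt=2e,\qquad |Xt|^2\le2te .
\]
By \eqref{theta}, $e\le Ct$. Hence $\psi=X\log(1+t)$ and $\bar X\psi$ are
bounded, and
\[
\bar X\psi\ge 2e/(1+t)^2 .
\]

The group $\mathcal G$ of Section~3.2 acts on the right on each shell
$O\cap\{s<F<2s\}$, and the shell has finite $\mu$-measure. The action preserves
$\mu$, because $X$ and $Y-\bar Y$ are divergence free by \eqref{XY}. Choose
$f\in C^\infty_c(\mathcal G)$ with integral $1$. Invariance of $\mu$ and
integration by parts on the unimodular group $\mathcal G$ give
\[
\int\bar X\psi\,d\mu
=\iint f(\gamma)(\bar X\psi)(x\gamma)\,d\gamma\,d\mu(x)
=-\int_{\mathcal G}\bar Xf\,d\gamma\int\psi\,d\mu=0 .
\]
Therefore $e=0$.
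\end{proof}

We regard a covariant tensor on $\CC$ as a tensor on $T^{1,0}O$ that vanishes
when one argument is $X$ or $Y$.

\begin{lemma}\label{lem:par}
Let $T$ be a leafwise parallel covariant tensor on $\CC$. Then, for every $U$,
the restrictions of $\nabla_UT$ and $\nabla_{\bar U}T$ to $\CC$ vanish.
\end{lemma}
\begin{proof}
For $U\in\CC$, let $\Psi(U,\cdot)$ and $\Psi'(U,\cdot)$ be the restrictions to
$\CC$ of $\nabla_UT$ and $\nabla_{\overline{JU}}T$. We must show that
$\Psi=\Psi'=0$. For $Z=X$ or $\bar X$ and any complex vector $V$, the equations
$\Rm(Z,V)=0$ and $\nabla_ZT=0$ give
$(\nabla_Z\nabla T)(V)=-\nabla_{\nabla_VZ}T$. By \eqref{XY},
\[
\nabla_X\Psi=0,\qquad \nabla_X\Psi'=-\Psi,\qquad
\nabla_{\bar X}\Psi=-\Psi',\qquad \nabla_{\bar X}\Psi'=0 .
\]
It follows that $\widetilde T=Y\otimes\Psi+X\otimes\Psi'$ satisfies
$\nabla_X\widetilde T=\nabla_{\bar X}\widetilde T=0$.

Fix a point. The endomorphisms that annihilate $\widetilde T$ form a Lie
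algebra, which contains $\theta$ and $\theta^*$ by Lemma~\ref{lem:fixed}. Since
$\theta^2=0$,
\[
\bigl[[\theta,\theta^*],\theta(\theta^*\theta)^j\bigr]=2\theta(\theta^*\theta)^{j+1}.
\]
So the algebra contains every $\theta(\theta^*\theta)^j$. By \eqref{theta},
these converge to the map $\theta_0$ that sends $Y$ to $X$ and annihilates $X$
and $\CC$. Hence the algebra contains $\theta_0$, and in the same way
$\theta_0^*$. Finally, $\theta_0\widetilde T=X\otimes\Psi$ and
$\theta_0^*\widetilde T=Y\otimes\Psi'$.
\end{proof}

Consider the following complex multilinear tensor on $\CC$:
\[
W(U_1,U_2,U_3,U_4)=F\,\varpi\bigl(\Rm(U_1,\overline{JU_2})U_3,U_4\bigr).
\]
Write $W=W_0+\dots+W_4$, where $W_j$ is the part with $j$ arguments in $J\V$ and
the others in $\V$.

\begin{lemma}\label{lem:W}
The restrictions to $\CC$ of $\nabla^0_UW_j$ and $\nabla^0_{\bar U}W_j$ vanish
for all $U$ and $j$. In particular, $\|W\|$ is locally constant on $O$.
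\end{lemma}
\begin{proof}
For $Z=X$ or $Y$, the second Bianchi identity gives
\[
(\nabla_Z\Rm)(U,\bar V)=(\nabla_U\Rm)(Z,\bar V)=-\Rm(\nabla_UZ,\bar V).
\]
Using \eqref{XY} and conjugation, we get $\nabla_X\Rm=\nabla_{\bar X}\Rm=0$ and
$\nabla_Y\Rm=\nabla_{\bar Y}\Rm=-\Rm$. Thus $W$ is leafwise parallel, and
$\theta W=\theta^*W=0$ by Lemma~\ref{lem:fixed}. The maps $\sigma_U$ and
$\sigma_U^*$ shift the degree $j$ by $-1$ and $+1$, while $\nabla^0$ preserves
it. Hence each $W_j$ is leafwise parallel. Apply Lemma~\ref{lem:par} to $W_j$
and take the part of degree $j$.
\end{proof}

\subsection{Strong convexity of the fibers}
Fix $p\in M$ and identify $T^{1,0}_pM$ with $\C^n$. Let $\mathcal U$ be a
component of $O_p$, and set $\varphi=\log(u\det g)$. In a unitary frame,
$d\xi=A\,dv+d\bar v$, so that
\begin{equation}\label{inv}
(G_{\xi_k\bar\xi_l})=(\partial v^k/\partial\bar\xi_l)=(I-\bar AA)^{-1}.
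\end{equation}
By homogeneity, $\det F_{\xi\bar\xi}=\frac12(2F)^{-n}\det G_{\xi\bar\xi}$.
Therefore $\varphi=-\log\det F_{\xi\bar\xi}-n\log F+\text{const}$.

On $\V$, the connection $\nabla^0$ is the Chern connection of $F_{\xi\bar\xi}$.
For $a\in\V$, its curvature at $(a,\bar a)$ is the $\V$-block of
$\Rm(a,\bar a)$ plus $\sigma_a^*\sigma_a\ge0$. Let $a_0$ be the component of
$a$ in $\V_0$. Taking the trace and using Lemma~\ref{lem:W}, we obtain a
constant $C$ such that on $\mathcal U$
\[
-\partial_a\partial_{\bar a}\log\det F_{\xi\bar\xi}
\ge-C\|a_0\|^2/F=-C\,\partial_a\partial_{\bar a}\log F .
\]
So the hypothesis of the following lemma holds.

\begin{lemma}\label{lem:convex}
If $\varphi+C_0\log G$ is plurisubharmonic in $\xi$ on $\mathcal U$ for some
constant $C_0$, then $\mathcal U=\C^n\setminus\{0\}$.
\end{lemma}
\begin{proof}
\emph{Step 1: $\mathcal U$ is dense.} Let $m=n-1$ and
$dd^c=\frac i{2\pi}\partial\bar\partial$. The form $\omega=dd^c\log G$ is a
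K\"ahler form on the projectivization $\PP\mathcal U$. Since
$v^kd\xi_k+\xi_kdv^k=dG$ on the fiber, $\omega$ is the negative of the form
$dd^c\log G$ computed in the variable $v$. By strong pseudoconvexity, the
latter is a K\"ahler form of total volume $1$ on the whole of $\PP^m$. Hence
$\int_{\PP\mathcal U}\omega^m\le1$, and equality forces $\mathcal U$ to be dense.

The function $\varphi$ descends to $\PP\mathcal U$, is bounded above, and tends
to $-\infty$ at the boundary. Subtracting a constant, assume $\varphi\le0$. The
Lipschitz functions $\eta_j=\max(1+\varphi/j,0)$ have compact support and tend
to $1$. Moreover,
\[
\int d\eta_j\wedge d^c\eta_j\wedge\omega^{m-1}
=-\frac1j\int\eta_j\,dd^c\varphi\wedge\omega^{m-1}\le\frac{|C_0|}j .
\]
By the Cauchy--Schwarz inequality, $\int_{\PP\mathcal U}d\alpha=0$ for every
$(2m-1)$-form $\alpha$ such that $\alpha$ and $d\alpha$ are bounded with
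respect to $\omega$.

Let $\omega_0=dd^c\log|\xi|^2$. By \eqref{inv}, $\omega_0\le C\omega$. By
\eqref{dG}, the function $b=\log(G/|\xi|^2)$ has bounded differential. Taking
$\alpha=d^cb\wedge\sum_j\omega^j\wedge\omega_0^{m-1-j}$, we get
$\int\omega^m=\int\omega_0^m$. Let $\nu$ count the preimages under the local
biholomorphism $\Lambda:\PP\mathcal U\to\PP^m$. Taking for $\alpha$ the pullback
of an arbitrary smooth form, we see that $\nu$ is orthogonal to all exact top
degree forms. So $\nu$ is almost everywhere equal to a positive integer, and
\[
1\ge\int\omega^m=\int\omega_0^m=\nu\ge1 .
\]
Thus $\mathcal U$ is dense. Consequently $G$ is convex and $\mathcal U=\{q>0\}$.

\emph{Step 2: $q$ is nowhere degenerate.} Now $\Lambda$ is a proper map of
$\C^n\setminus\{0\}$ onto itself, and its fibers are convex. A fiber that meets
$\mathcal U$ is therefore a single point. Let $\psi=\varphi+C_0\log G$ on
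$\Lambda(\mathcal U)$, and $\psi=-\infty$ elsewhere. Then $\psi$ is upper
semicontinuous, hence plurisubharmonic, on $\C^n\setminus\{0\}$. Locally,
$\psi\circ\Lambda=\log\det q+O(1)$.

Suppose that the maximal dimension $k$ of $\ker q$ is positive, and that it is
attained at $v_0$. For $w\in\ker q_{v_0}$, the nonnegative smooth function
$v\mapsto q_v(w)$ vanishes to second order at $v_0$. Hadamard's inequality gives
\[
\det q_v\le C|v-v_0|^{2k}.
\]
Since $q(w)+q(iw)>0$ for $w\neq0$, the kernel contains no complex line. So its
annihilator, which is the image of $d\Lambda_{v_0}$, spans $\C^n$ over $\C$.
Choose a real $n$-plane $E$ whose image under $d\Lambda_{v_0}$ still spans. Take
complex affine coordinates $\zeta$ centered at $\Lambda(v_0)$ in which this
image is $\R^n$. A neighborhood of $v_0$ in $v_0+E$ is mapped onto a graph
$\Sigma=\{x+ih(x)\}$, with $h(0)=0$ and $dh(0)=0$. On $\Sigma$ we have
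\[
\psi\le2k\log|\zeta|+C .
\]

We spread this estimate by Bishop discs \cite{Bi}. Let $\mathcal T$ be the
Hilbert transform on the unit circle, and let integrals denote means. Fix a
smooth function $\lambda$ of mean $1$ supported in a quarter of the circle. By
the inverse function theorem in $C^{1/2}(S^1,\R^n)\times\R^n$, for small $\zeta$
the equations
\[
x+\mathcal T\bigl(h(x)+t\lambda\bigr)=\operatorname{Re}\zeta,\qquad
t+\int h(x)=\operatorname{Im}\zeta
\]
have a solution $(x,t)$ of size $O(|\zeta|)$. Then $x+i(h(x)+t\lambda)$ bounds a
holomorphic disc of size $O(|\zeta|)$ centered at $\zeta$, and three quarters
of its boundary lie in $\Sigma$. The sub-mean value inequality yields
\[
\psi(\zeta)\le\tfrac32k\log|\zeta|+C\qquad\text{for all small }\zeta .
\]

By the maximality of $k$ and compactness, all but the $k$ smallest eigenvalues
of $q$ are bounded below. Hence the smallest eigenvalue at
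$\Lambda^{-1}(\zeta)$ is at most $C|\zeta|^{3/2}$. The Legendre transform of $G$
is convex. On $\Lambda(\mathcal U)$, which has full measure by Sard's theorem,
its Hessian is a constant multiple of $q^{-1}$. So its Laplacian has mass at
least $C^{-1}s^{2n-3/2}$ on the ball $\{|\zeta|<s\}$. But a convex function is
locally Lipschitz, so this mass is $O(s^{2n-1})$. Letting $s\to0$ gives a
contradiction.
\end{proof}

\subsection{Completion of the proof}
By Lemma~\ref{lem:convex}, $O=\Mt$, and $\Lambda$ identifies each fiber with
$\C^n\setminus\{0\}$. The fiber is K\"ahler for $\h$, with Levi-Civita
connection $\nabla^0$. For vertical vectors $a_1,a_2,a_3,e$, set
\[
\II(a_1,a_2,a_3)=\varpi(\sigma_{a_1}a_2,a_3),\qquad
w_{\bar e}(a_1,a_2,a_3)=W_1(a_1,Je,a_2,a_3).
\]
By \eqref{XY}, both tensors vanish when one argument is $Y$. For fields $a_j$
with constant coefficients, $\II=\varpi(\nabla_{a_1}a_2,a_3)$, and therefore
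\[
\bar e\bigl(\II(a_1,a_2,a_3)\bigr)=-\varpi\bigl(\Rm(a_1,\bar e)a_2,a_3\bigr).
\]
That is, $\nabla^0_{\bar e}\II=-F^{-1}w_{\bar e}$.

Consider the $(1,0)$-form $\alpha(e)=\langle\II,w_{\bar e}\rangle$ on the fiber.
Let $(e_j)$ be a unitary frame of $\V$ adapted to $\V=\C Y\oplus\V_0$. The terms
in which $w$ is differentiated vanish, by Lemma~\ref{lem:W} and
$\nabla_Y^0W_1=0$. Thus
\[
\sum_j(\nabla^0_{\bar e_j}\alpha)(e_j)=-F^{-1}\sum_j\|w_{\bar e_j}\|^2 .
\]
Apply the divergence theorem on a compact shell $\{s\le F\le2s\}$ of the fiber.
The boundary terms vanish, since the normal is proportional to $Y+\bar Y$ and
$\alpha(Y)=0$. Hence $w=0$, and $\II$ is holomorphic on $\C^n\setminus\{0\}$.
The dilation $\xi\mapsto t\xi$ preserves $\nabla$ and multiplies $\varpi$ by
$t$, so the components of $\II$ are homogeneous of degree $-2$. By Hartogs'
theorem, $\II=0$. In other words, $\sigma_a=0$ for all vertical $a$.

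Let $E_j=\partial/\partial z^j+n_{jk}\,\partial/\partial\xi_k$ be the lift of
$\partial/\partial z^j$ to $J\V$. For vertical $a$, the vector
$\nabla_{\bar a}E_j=(\bar an_{jk})\,\partial/\partial\xi_k$ is vertical, so it
equals $\sigma_a^*E_j=0$. Thus $n_{jk}$ is holomorphic in $\xi$ and homogeneous
of degree one, whence $n_{jk}=\gamma^i_{jk}(z)\xi_i$. Since
$E_jF=\h(E_j,\bar Y)=0$, equation \eqref{dG} gives
\[
G_{;j}=\gamma^i_{jk}(z)\,G_i\,v^k .
\]
Differentiating in $\bar v$, we find $N^i_j=\gamma^i_{jk}(z)v^k$, and so $B=0$.
By Lemma~\ref{lem:B}, $cG\bar A=\bar DB=0$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Proofs of Theorems 1.2, 1.3 and Corollary 1.4}
\begin{lemma}\label{lem:ahlfors}
Let $F$ be complete with $K_F=0$. Let $O'=\Mt$ if $R^i\equiv0$, and $O'=O$
otherwise. Then, on $O'$, we have $B=0$, the function $S$ is holomorphic in
$(z,v)$, and $N^i_k=L^i_k=\frac12\vp_kS^i$.
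\end{lemma}
\begin{proof}
On $O'$ we have $[\chi,\bar\chi]=0$. So through each point there is a map
$\C\to O'$ that carries $\partial/\partial\zeta$ to $\chi$. Along this map,
$D$ and $\bar D$ define a Hermitian holomorphic bundle, with curvature
$[D,\bar D]=-\bar\chi L=-B\bar B$ by Lemma~\ref{lem:B}. The same lemma shows
that $B$ is a holomorphic section of its symmetric square. Where $B\neq0$, it
follows that
\[
\partial_\zeta\partial_{\bar\zeta}\log|B|^2
\ge\frac{2\tr(B\bar BB\bar B)}{|B|^2}\ge\frac2n|B|^2 .
\]
The Ahlfors--Schwarz lemma on discs of arbitrarily large radius gives $B=0$.
Then $\tau=BA=0$, which is the last assertion. Finally,
$0=R^i=-\bar v^k\partial_{\bar k}S^i$, and differentiation in $\bar v$ gives
$\partial_{\bar k}S^i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
If $F$ is convex or satisfies \eqref{sym}, then $R^i\equiv0$ by
Lemma~\ref{lem:schur}. By Lemma~\ref{lem:ahlfors} and Hartogs' theorem,
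$N^i_j=\Gamma^i_{jk}(z)v^k$, with $\Gamma$ symmetric and holomorphic. This
affine connection is flat because $[\delta_j,\delta_k]=0$. It is complete, and
it preserves $G$. So the universal cover is $\C^n$, with $G$ independent of $z$.

Now let $M$ be compact. By Lemma~\ref{lem:ahlfors}, the $\delta_j$ define a
holomorphic foliation of $O$. By Lemma~\ref{lem:A}, $\chi u=\bar\chi u=0$ on
$O$. Using \eqref{comm}, $[\chi,\delta_k]=N^j_k\delta_j$ and
$[\bar\chi,\delta_k]=0$, we obtain
\[
D(\vp_ku)=-\delta_ku,\qquad \bar D(\vp_ku)=0,\qquad D(\delta_ku)=\bar D(\delta_ku)=0 .
\]
Unless $\delta_ku=0$, the covector $\vp_ku$ therefore grows linearly along a
geodesic. This is impossible, since $\{G=1\}$ is compact. Hence $u$ is constant
on the leaves, and the horizontal lift of a path that starts in $O$ never
leaves $O$.

Each leaf thus covers $M$. On the universal cover $\widehat M$ we obtain a
holomorphic vector field $V$ with values in $O$, such that $F(V)=1$ and
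$\partial_jV^i=-N^i_j(z,V)$. The Hermitian metric $g_{i\bar j}(z,V(z))$ has
Chern connection $\Gamma^i_{jk}(z,V(z))$, which is symmetric and holomorphic.
So this metric is flat and K\"ahler. By compactness it is uniformly equivalent
to $G$, hence complete. Therefore $\widehat M=\C^n$ and
$C^{-1}|v|^2\le G\le C|v|^2$.

By \eqref{r} and $K_F=0$, we have
$G_{;j\bar k}v^j\bar v^k=g_{a\bar b}S^a\overline{S^b}$ on all of
$\C^n\times(\C^n\setminus\{0\})$. The function $\zeta\mapsto G(z+\zeta v,v)$ is
bounded and subharmonic on $\C$, hence constant, and so $S=0$. Then $B=0$,
$\tau=0$ and $N=0$, and finally $G_{;j}=G_iN^i_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
The curvature is constant by Lemma~\ref{lem:schur}. A compact manifold is
complete and has finite volume. The result follows from
Theorems~\ref{thm:main} and~\ref{thm:flat} and the classification of K\"ahler
space forms \cite{KN}.
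\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
The domain is taut, so for each $(p,v)$ there are a Kobayashi extremal disc and
a Carath\'eodory extremal function. As the two metrics agree, their composition
is an automorphism of the unit disc, by the Schwarz lemma. Hence each $(p,v)$
is tangent to a disc that is a holomorphic retract. By \cite[Lemma 4.1]{LLQ},
a smooth strongly pseudoconvex Kobayashi metric with this property is weakly
K\"ahler--Finsler, with $R^i=-2Gv^i$.

The covering map is a local isometry of Kobayashi metrics, and the quotient is
complete. So $\kappa_{\mathfrak D}$ is Hermitian by Theorem~\ref{thm:main}.
Stanton \cite{St} proved that a complete hyperbolic manifold is biholomorphic
to the ball if the two metrics agree at a point and one of them is a smooth
Hermitian metric. This gives the conclusion.
\end{proof}

\section{Examples and a remaining case}
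For $c<0$, neither global hypothesis of Theorem~\ref{thm:main} can be omitted.
Consider the strongly convex domain
\[
\{(z,w)\in\C^2:|z|^2+|w|^2+|z|^2|w|^2<1\}
\]
of \cite[Proposition 6.1]{LLQ}. Its Kobayashi metric is complete and weakly
K\"ahler--Finsler with $K_F=-4$, and it is not Hermitian at the origin. So the
volume hypothesis is needed. The restriction of this metric to a small ball
about the origin has finite volume, so completeness is needed as well.

For $c=0$, a translation invariant non-Hermitian metric on a complex torus shows
that the conclusion of Theorem~\ref{thm:flat} cannot be strengthened to
Hermitian rigidity. We have not been able to remove the three alternative
hypotheses of that theorem altogether. By \eqref{rho}, a counterexample would be
a complete metric on a noncompact manifold for which $2$ is a singular value of
$A$ on a nonempty open subset of $\Mt$.

\end{document}
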